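\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\eqnobysec

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gZ}{\mathfrak{Z}}
\newcommand{\dg}{\mathop{\mathrm{diag}}}
\newcommand{\blk}[4]{\left(\begin{array}{cc} #1 & #2 \\ #3 & #4 \end{array}\right)}

\begin{document}

\title{Involution-preserving B\"acklund transformations between the AKNS and DNLS hierarchies.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known transformations between the Ablowitz-Kaup-Newell-Segur (AKNS) and derivative nonlinear Schr\"odinger (DNLS) hierarchies destroy the complex conjugation reduction. We construct one that preserves it, for scalar as well as rectangular matrix fields. Its main ingredient is a square root of the Miwa shift. On a class of solutions parametrized by an analytic function, and without any boundary conditions, it gives a one-to-one correspondence, modulo a constant phase, between the focusing or defocusing nonlinear Schr\"odinger hierarchy and the reduced DNLS hierarchy. The DNLS solutions obtained are regular for all real times, even if the original ones have poles. We also find the functional representation and the tau-functions of the mixed hierarchy that interpolates between the two systems, and show that no nondegenerate phase-covariant B\"acklund relation of finite order links the reduced equations.
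\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is the link between the Ablowitz-Kaup-Newell-Segur (AKNS) and derivative nonlinear Schr\"odinger (DNLS) hierarchies in the presence of the complex conjugation. Each hierarchy is a system for a pair of functions. The nonlinear Schr\"odinger (NLS) and DNLS equations of physics arise when the second function is, up to a sign, conjugate to the first one. Solutions possessing this involution will be called \emph{physical}.

For unreduced pairs the link is well understood. The two spectral problems were related by Kaup and Newell \cite{KN78}, and the gauge transformations between the equations were studied by Ishimori \cite{I82} and by Wadati and Sogo \cite{WS83}. Vekslerchik \cite{V11} derived B\"acklund transformations (BTs) between the whole scalar hierarchies from their functional representation. Tsuchida \cite{T11} built solutions of the matrix DNLS systems from the AKNS eigenfunctions at any value of the spectral parameter and noted that this extends to the higher and negative flows. Recently, Li, Maruno and Zhang \cite{LMZ26} realized the Miura and gauge maps between the multicomponent hierarchies within the anti-self-dual Yang-Mills hierarchy, while M\"uller-Hoissen and Ye \cite{MY26} treated the noncommutative negative flows.

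These maps are written for unreduced pairs, and the involution has to be imposed anew on the solutions that they produce. This is one of the two problems left open in \cite{V11}. The other one is to find the functional representation of the hierarchy of the mixed NLS equation \cite{WKI79,K84}, together with an interpolation between the AKNS and DNLS tau-function formulae.

Here the two problems are solved together. The classical transformation can be viewed as a Miwa shift of \emph{one} of the two AKNS functions. Since the Miwa shift is imaginary, this breaks the involution. The symmetry is restored if the two functions are shifted in opposite directions, each by \emph{one half} of the Miwa shift. We prove that, for the solutions called admissible below, the half shift exists, produces no singularities and gives a bijection between physical solutions of the two hierarchies. We also prove that a differential relation of finite order cannot replace it.

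The tools we use are not new. The functional representation is that of \cite{V02,DM06a,DM06b}. The factorization problem, with times treated as a function of the spectral parameter, comes from \cite{ZS79,SW85}, and the regularity proof is a variant of the vanishing lemma \cite{Z89}. Conjugate tau-functions made by opposite shifts \cite{V14}, and half-integer offsets of discrete indices \cite{YCY20}, occur in formulae for particular solutions. What is new, as far as we know, is the transformation between the reduced hierarchies and its properties.

In section \ref{sec-hies} we join the two hierarchies into one family. The B\"acklund relations are introduced and proved in section \ref{sec-bt} and are solved in section \ref{sec-sol}, which contains the main result. Section \ref{sec-tau} gives their bilinear form and examples, and section \ref{sec-nogo} deals with transformations of finite order.

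\section{The AKNS, DNLS and mixed hierarchies. \label{sec-hies}}

All functions depend on the times $\mathrm{t}=(t_{1},t_{2},...)$, and $\partial_{j}=\partial/\partial t_{j}$. As in \cite{V11}, the Miwa shifts are denoted by
\begin{equation}
  \bE_{\xi} f(t_{k}) = f(t_{k}+i\xi^{k}/k), \qquad
  \hat{f}=\bE_{\xi}f, \qquad \bar{f}=\bE_{\eta}f .
\end{equation}
The functions $Q$, $U$ are $m_{1}\times m_{2}$ matrices and $R$, $V$ are $m_{2}\times m_{1}$ matrices. Square matrices of size $m_{1}+m_{2}$ are written in the corresponding block form.

\subsection{Functional representation.}

Consider the system
\begin{equation}
  \gA^{U}(\xi,\eta)=0, \qquad \gA^{V}(\xi,\eta)=0
\label{hie}
\end{equation}
generated by
\begin{equation}
\fl\qquad
  \begin{array}{rcl}
  \gA^{U} & = & (\xi-\eta)\hat{\bar{U}} - \xi\hat{U} + \eta\bar{U}
    - \xi\eta\,\hat{\bar{U}}V
      \left[(\alpha\xi+\beta)\hat{U}-(\alpha\eta+\beta)\bar{U}\right]
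  \\[2mm]
  \gA^{V} & = & (\xi-\eta)V - \xi\bar{V} + \eta\hat{V}
    - \xi\eta
      \left[(\alpha\xi+\beta)\bar{V}-(\alpha\eta+\beta)\hat{V}\right]\hat{\bar{U}}V
  \end{array}
\label{hie-def}
\end{equation}
with real constants $\alpha$ and $\beta$. In the scalar case, $(\alpha,\beta)=(1,0)$ gives the AKNS hierarchy and $(\alpha,\beta)=(0,1)$ gives the DNLS hierarchy of the Chen-Lee-Liu type \cite{CLL79}, exactly as they are written in \cite{V11}. The terms of the first order in $\eta$ are
\begin{equation}
  \begin{array}{rcl}
  U-\hat{U}+i\xi\partial_{1}\hat{U}
    -\xi\hat{U}V\left[(\alpha\xi+\beta)\hat{U}-\beta U\right] & = & 0
  \\[2mm]
  \hat{V}-V-i\xi\partial_{1}V
    -\xi\left[(\alpha\xi+\beta)V-\beta\hat{V}\right]\hat{U}V & = & 0,
  \end{array}
\label{hie-diff}
\end{equation}
and their expansion in $\xi$ starts with the mixed NLS system,
\begin{equation}
  \begin{array}{rcl}
  i\partial_{2}U+\partial_{1}^{2}U+2\alpha\,UVU+2i\beta\,UV\partial_{1}U & = & 0
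  \\[1mm]
  -i\partial_{2}V+\partial_{1}^{2}V+2\alpha\,VUV-2i\beta\,(\partial_{1}V)UV & = & 0.
  \end{array}
\label{mixed}
\end{equation}

We denote by $\mathcal{H}_{\delta}$ the hierarchy with $(\alpha,\beta)=(1,-\delta)$, fix a real $\varepsilon\ne0$ and use two values of $\delta$. The first is the AKNS hierarchy $\mathcal{H}_{0}$, for which we write $Q$, $R$, $\gA^{Q}$, $\gA^{R}$. The second is the mixed hierarchy $\mathcal{H}_{\varepsilon}$, for which we keep the letters $U$, $V$.

It is convenient to collect the generating relations of $\mathcal{H}_{\delta}$ in one matrix. Put
\begin{equation}
  M^{\delta}_{\xi} =
  \blk{1}{-\xi(1-\delta\lambda)\hat{U}}{-\xi V}{1-\xi\lambda+\xi(\xi-\delta)V\hat{U}}
\label{M-def}
\end{equation}
and
$\gZ^{\delta}=(\bE_{\eta}M^{\delta}_{\xi})M^{\delta}_{\eta}-(\bE_{\xi}M^{\delta}_{\eta})M^{\delta}_{\xi}$.
Then (see \ref{app-zc})
\begin{equation}
  \gZ^{\delta}=0 \;\mbox{ for all }\lambda
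  \quad\Leftrightarrow\quad
  \gA^{U}=\gA^{V}=0 .
\label{zc}
\end{equation}

\subsection{Involution and the passage to the DNLS hierarchy.}

The dagger stands for the Hermitian conjugation (complex conjugation for numbers), and $f^{*}(\mathrm{t},\lambda)=[f(\mathrm{t}^{\dagger},\lambda^{\dagger})]^{\dagger}$. Thus $(\bE_{\xi}f)^{*}=\bE_{\xi}^{-1}f^{*}$ for real $\xi$. We fix $\nu=\pm1$ and call a solution physical if
\begin{equation}
  R=\nu Q^{*} \qquad\mbox{or}\qquad V=\nu U^{*}.
\end{equation}
For $\mathcal{H}_{0}$, $\nu=1$ is the focusing case and $\nu=-1$ is the defocusing one.

The mixed hierarchy is the DNLS hierarchy in a moving frame. Let us identify a point $\mathrm{t}$ having finitely many non-zero components with the polynomial
\begin{equation}
  \theta(\lambda)=\sum_{k\ge1}t_{k}\lambda^{k}
\label{theta}
\end{equation}
and define new times by $\theta(\varepsilon^{-1}+\lambda)=\theta(\varepsilon^{-1})+\sum_{k}t'_{k}\lambda^{k}$. As is checked in \ref{app-zc}, $(U,V)$ solves $\mathcal{H}_{\varepsilon}$ if and only if
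\begin{equation}
\fl\qquad
  u(\mathrm{t}')=|\varepsilon|^{1/2}e^{i\theta(1/\varepsilon)}U(\mathrm{t}),
  \qquad
  v(\mathrm{t}')=-\varepsilon|\varepsilon|^{-1/2}e^{-i\theta(1/\varepsilon)}V(\mathrm{t})
\label{galilei}
\end{equation}
solves the DNLS hierarchy. This invertible change takes real times to real times, and $V=\nu U^{*}$ to $v=-\nu\,\mathrm{sign}(\varepsilon)\,u^{*}$. Hence everything proved below for $\mathcal{H}_{\varepsilon}$ is at the same time a statement about the DNLS hierarchy.

\section{B\"acklund transformations and the involution. \label{sec-bt}}

Let $\bT$ be one half of the Miwa shift with the parameter $\varepsilon$,
\begin{equation}
  \bT f(t_{k})=f\left(t_{k}+\frac{i\varepsilon^{k}}{2k}\right),
  \qquad \bT^{2}=\bE_{\varepsilon},
  \qquad (\bT f)^{*}=\bT^{-1}f^{*}.
\label{T-def}
\end{equation}
This section is purely algebraic. We use only that the shifts are commuting automorphisms with the above properties, and that $\varepsilon$ is among the allowed values of $\xi$ and $\eta$. This is so for formal series in $\xi$, $\eta$, $\varepsilon$. Finite $\varepsilon$ is dealt with in section \ref{sec-sol}.

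The B\"acklund relations are
\begin{equation}
  U=G\,(\bT Q), \qquad V=(\bT^{-1}R)\,G^{-1}, \qquad
  \hat{G}=(1-\varepsilon\xi\,\hat{U}V)\,G
\label{bt}
\end{equation}
where $G$ is an invertible $m_{1}\times m_{1}$ matrix. With the shortcuts
\begin{equation}
  q=\bT Q, \qquad r=\bT^{-1}R, \qquad p=\bT^{-1}Q
\end{equation}
the last of them takes the form
\begin{equation}
  \hat{G}\,(1+\varepsilon\xi\,\hat{q}r)=G.
\label{bt-G}
\end{equation}
We claim that, when (\ref{bt}) hold,
\begin{equation}
  (Q,R)\mbox{ solves }\mathcal{H}_{0}
  \quad\Leftrightarrow\quad
  (U,V)\mbox{ solves }\mathcal{H}_{\varepsilon}
\label{claim-hie}
\end{equation}
and that, if in addition $G^{*}G=1$,
\begin{equation}
  R=\nu Q^{*} \quad\Leftrightarrow\quad V=\nu U^{*}.
\label{claim-inv}
\end{equation}

To prove (\ref{claim-hie}) consider the quantity
\begin{equation}
  \gF(\xi)=(\xi-\varepsilon)\hat{U}+\varepsilon U-\xi\,G\hat{p}.
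\end{equation}
It is connected with both hierarchies:
\begin{eqnarray}
  \hat{G}\;\bT^{-1}\gA^{Q}(\xi,\varepsilon) = \gF(\xi),
\label{F-Q}
  \\
  \gA^{U}(\xi,\varepsilon) =
  \left[\bE_{\varepsilon}\gF(\xi)\right](1-\varepsilon\xi\,V\hat{U}).
\label{F-U}
\end{eqnarray}
Indeed,
$\bT^{-1}\gA^{Q}(\xi,\varepsilon)=(\xi-\varepsilon)\hat{q}-(1+\varepsilon\xi\hat{q}r)(\xi\hat{p}-\varepsilon q)$,
so that (\ref{F-Q}) follows from (\ref{bt-G}). For (\ref{F-U}) put $\eta=\varepsilon$. Then
\begin{eqnarray*}
  \gA^{U}(\xi,\varepsilon)=
  (\xi-\varepsilon)\hat{\bar{U}}(1-\varepsilon\xi V\hat{U})-\xi\hat{U}+\varepsilon\bar{U},
  \\
  \bE_{\varepsilon}\gF(\xi)=
  (\xi-\varepsilon)\hat{\bar{U}}+\varepsilon\bar{U}-\xi\,\bar{G}\hat{G}^{-1}\hat{U},
\end{eqnarray*}
and it remains to note that, by (\ref{bt}),
\[
  \bar{G}\hat{G}^{-1}\hat{U}(1-\varepsilon\xi V\hat{U})
  =\bar{G}G^{-1}\hat{U}=(1-\varepsilon^{2}\bar{U}V)\hat{U}.
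\]
The last factor in (\ref{F-U}) is invertible because so is $1-\varepsilon\xi\hat{U}V=\hat{G}G^{-1}$. Thus, either side of (\ref{claim-hie}) implies $\gF=0$.

Next, multiplying the matrices and using $\hat{G}+\varepsilon\xi\hat{U}r=G$ one finds
\begin{equation}
\fl\qquad
  \hat{K}\,(\bT^{-1}M^{0}_{\xi})-M^{\varepsilon}_{\xi}K=\blk{0}{\gF}{0}{-\xi V\gF},
  \qquad
  K=\blk{G}{-\varepsilon U}{0}{1}.
\label{gauge}
\end{equation}
If $\gF=0$, this gives $\hat{\bar{K}}\,(\bT^{-1}\gZ^{0})=\gZ^{\varepsilon}K$, and (\ref{claim-hie}) follows from (\ref{zc}).

The second statement is where the half shift is needed. By (\ref{T-def}), $q^{*}=\bT^{-1}Q^{*}$, so that $R=\nu Q^{*}$ is equivalent to $r=\nu q^{*}$. For $G^{*}G=1$ the latter is equivalent to $V=\nu U^{*}$, which proves (\ref{claim-inv}).

The classical transformation is contained in these formulae. In the first order in $\xi$, equations $\gF=0$ and (\ref{bt}) give
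\begin{equation}
\fl\qquad
  \bT^{-1}Q=G^{-1}(U-i\varepsilon\partial_{1}U), \qquad
  \bT^{-1}R=VG, \qquad \partial_{1}G=i\varepsilon\,UVG .
\end{equation}
Up to conventions and (\ref{galilei}), the right-hand sides are the map of \cite{WS83,V11,T11}. Thus, applied to a physical $U$, that map returns a physical $Q$ whose times have been displaced into the complex domain by half a step.

As a series in $\varepsilon$, the half shift is local and applies to every physical solution:
\begin{equation}
  q=Q+\frac{i\varepsilon}{2}\,\partial_{1}Q
   -\varepsilon^{2}\left(\frac{3}{8}\,\partial_{1}^{2}Q+\frac{\nu}{2}\,QQ^{*}Q\right)+...
\label{series}
\end{equation}
All the coefficients are differential polynomials, since so are all $\partial_{k}Q$. The pair $(q,\bE_{\varepsilon}r)$ solves the NLS system, while
$\bE_{\varepsilon}r=r+i\varepsilon\partial_{1}r+\varepsilon^{2}rqr$ by (\ref{hie-diff}). Hence (\ref{series}) satisfies, to all orders, the mixed equation in the Gerdjikov-Ivanov form,
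\begin{equation}
\fl\qquad
  i\partial_{2}q+\partial_{1}^{2}q+2\nu\,qq^{*}q
  +2i\varepsilon\nu\,q(\partial_{1}q^{*})q+2\varepsilon^{2}qq^{*}qq^{*}q=0.
\end{equation}

\section{Solution of the B\"acklund relations. \label{sec-sol}}

We now give an exact meaning to (\ref{bt}) for finite $\varepsilon$. Solutions are supposed to be analytic in every finite set of times near some real point, and a germ is not distinguished from its meromorphic continuation.

\subsection{Admissible solutions and the main result.}

In terms of (\ref{theta}), $\bE_{\xi}$ adds $-i\ln(1-\xi\lambda)$ to $\theta$. By the Runge theorem there are polynomials $\ell_{j}$, $\ell_{j}(0)=0$, converging to $-\ln(1-\varepsilon\lambda)$ locally uniformly in the plane cut along the half-line $1-\varepsilon\lambda\le0$. We define
\begin{equation}
  \bT^{\pm1}f(\theta)=\lim_{j\to\infty}f(\theta\pm i\ell_{j}/2).
\label{T-lim}
\end{equation}

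For a physical solution $(U,V)$ of $\mathcal{H}_{\delta}$, $\delta\in\{0,\varepsilon\}$, and a real point $\mathrm{t}^{0}$ consider the formal series
\begin{equation}
  a(z)=(\bE_{z}U)(\mathrm{t}^{0}), \qquad
  b(z)=(\bE_{z}^{-1}V)(\mathrm{t}^{0})=\nu a^{*}(z).
\label{ab}
\end{equation}
They determine the solution (see \ref{app-data}). Let $I$ be the closed segment of the $z$-plane with the ends $0$ and $\varepsilon$. The solution is called \emph{admissible} if, for some real $\mathrm{t}^{0}$ and some invertible block-diagonal formal power series $D(z)$, the series
\begin{equation}
  X_{0}(z)=N(z)D(z), \qquad N(z)=\blk{1}{(z-\delta)\,a(z)}{-z\,b(z)}{1}
\label{X0}
\end{equation}
converges and continues to a holomorphic invertible matrix in a neighbourhood of $I$, with the upper right block vanishing at $z=\delta$.

Taking $D=1$ one gets a simple sufficient condition: $a$ continues holomorphically along $I$ and
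\begin{equation}
  \det\left[1+\nu z(z-\delta)\,a(z)a(z)^{\dagger}\right]\ne0, \qquad z\in I.
\label{crit}
\end{equation}
The inequality is automatic for $\delta=0$, $\nu=1$ and for $\delta=\varepsilon$, $\nu=-1$. Every such function $a$ corresponds to a solution, because the construction below uses nothing but $X_{0}$. Note also that \emph{any physical AKNS solution whose Miwa shift $\bE_{z}Q$ converges at a single real point is admissible for all small $\varepsilon$}. This covers the soliton, rational and finite-gap solutions \cite{BBEIM94}, for which $za(z)$, a ratio of components of the Baker-Akhiezer function (see (\ref{weyl}) below), is algebraic.

The main result consists of two statements, valid for any $m_{1}$, $m_{2}$, any real $\varepsilon\ne0$ and both signs of $\nu$.

\medskip\noindent
\textbf{(A)} \emph{Let $Q$ be an admissible physical solution of $\mathcal{H}_{0}$. Then $Q$ and $R$ are meromorphic in $(t_{1},...,t_{k})\in\mathbb{C}^{k}$ for all large $k$. The limits $\bT Q$ and $\bT^{-1}R$ exist at every real point and do not depend on the choice of $\ell_{j}$. Equation (\ref{bt-G}) has a solution that is unitary at real times, unique up to a constant unitary left factor. The function $U=G\,\bT Q$ is an admissible physical solution of $\mathcal{H}_{\varepsilon}$, and it is real-analytic for all real times.}

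\medskip\noindent
\textbf{(B)} \emph{Every admissible physical solution of $\mathcal{H}_{\varepsilon}$ is obtained in this way, and it determines $Q$ up to a constant unitary left factor. For $\nu=1$ this $Q$ has no real singularities.}

\medskip\noindent
Together with (\ref{galilei}), they give a bijection between admissible physical solutions of the AKNS and DNLS hierarchies, taken modulo constant unitary left factors (phases, in the scalar case). The rest of the section is the proof.

\subsection{Factorization.}

It is shown in \ref{app-data} that $D$ can be chosen so that
\begin{equation}
\fl\qquad
  X_{0}^{*}\,J\Delta_{\delta}\,X_{0}=J\Delta_{\delta}, \qquad
  (1,0)\,X_{0}(\delta)=(1,0), \qquad (0,1)\,X_{0}(0)=(0,1)
\label{X0-norm}
\end{equation}
where, from now on,
\begin{equation}
  \lambda=1/z, \qquad J=\dg(1,\nu), \qquad \Delta_{\xi}=\dg(1,1-\xi\lambda).
\end{equation}
Arguments of matrices always refer to $z$. Let $\Gamma$ be an ellipse with the foci $z=0$ and $z=\varepsilon$, so thin that $X_{0}$ is holomorphic and invertible on its closed interior $\Omega_{-}$, and let $\Omega_{+}$ be its closed exterior on the Riemann sphere. In the $\lambda$-plane, $\Omega_{+}$ is a bounded closed Jordan domain that contains $\lambda=0$ and does not meet the cut.

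For a matrix $F$, holomorphic and invertible near $\Gamma$, the factorization problem is
\begin{equation}
  WF=Y, \qquad W(0)=1
\label{rh}
\end{equation}
with $W$ and $Y$ holomorphic and invertible on $\Omega_{-}$ and $\Omega_{+}$ respectively. By the Liouville theorem it has at most one solution. We use the following classical facts \cite{CG81,M83}.

\begin{itemize}
\item[(F1)] If $\det F$ has zero winding number and (\ref{rh}) is not solvable, then there is a non-zero row $w$, holomorphic on $\Omega_{-}$ with $w(0)=0$, such that $wF$ is holomorphic on $\Omega_{+}$. (This is a consequence of the Birkhoff factorization theorem.)
\item[(F2)] With respect to the uniform norm on a neighbourhood of $\Gamma$, solvability is an open condition and $W$ depends on $F$ holomorphically.
\item[(F3)] If $F$ depends holomorphically on a point of $\mathbb{C}^{k}$ and (\ref{rh}) is solvable at one point, then it is solvable outside a proper analytic subset and $W$ is meromorphic on $\mathbb{C}^{k}$.
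\end{itemize}

Let us allow $\theta$ to be any function holomorphic on $\Omega_{+}$ and vanishing at $\lambda=0$. Its conjugate is $\theta(\lambda^{\dagger})^{\dagger}$, and $\theta$ is called real if it is equal to its conjugate. Put $\gamma=\dg(1,e^{i\theta})$. The shifts $\bE_{\xi}$, with $\xi$ inside $\Gamma$, and $\bT$ now become true translations of $\theta$, which multiply $\gamma$ by $\Delta_{\xi}$ and $\Delta_{\varepsilon}^{1/2}$. Consider (\ref{rh}) with
\begin{equation}
  F=\gamma S, \qquad S=\Delta_{\delta}^{1/2}X_{0}^{-1}\Delta_{\delta}^{-1/2}.
\label{S}
\end{equation}
Because of (\ref{X0-norm}), for both values of $\delta$
\begin{equation}
  S^{*}JS=J .
\label{S-real}
\end{equation}
The problem is solvable for $\gamma=\Delta_{\delta}^{-1/2}$, where $W=X_{0}(0)^{-1}X_{0}$. In particular, $\det F$ has zero winding number. By (F3), it is solvable for generic $\theta$ in any finite-dimensional space containing this point. The identities below, each involving finitely many translates of $\theta$, are derived for generic $\theta$ and extend by continuity to all points where their terms are defined.

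Define $Q(\theta)$ and $R(\theta)$ by the off-diagonal blocks of $W$,
\begin{equation}
  W_{12}=zQ+O(z^{2}), \qquad W_{21}=-zR+O(z^{2}).
\label{QR-W}
\end{equation}
The matrix $\hat{W}\Delta_{\xi}W^{-1}=\hat{Y}Y^{-1}$ is entire in $\lambda$ and grows at most linearly. Its expansion at $z=0$ shows that it coincides with $M^{0}_{\xi}$, except possibly for the $\lambda$-independent term of the lower right block. At $z=\xi$ it has rank $m_{1}$, which forces this block to be $\xi^{2}R\hat{Q}$ there. Thus,
\begin{equation}
  \hat{W}\Delta_{\xi}=M^{0}_{\xi}W.
\label{lin-W}
\end{equation}
Since $M^{0}_{\xi}=\hat{Y}Y^{-1}$, we have $\gZ^{0}=0$, and $(Q,R)$ satisfies (\ref{hie}) for all $\xi$ and $\eta$ inside $\Gamma$, including $\varepsilon$. By (F2), the Taylor series in $\xi$ of the translation $\bE_{\xi}$ is the usual Miwa shift, so that $(Q,R)$ is a solution of $\mathcal{H}_{0}$. By (\ref{S-real}), $J(W^{*})^{-1}J$ solves the same problem as $W$. Hence
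\begin{equation}
  W^{*}JW=J, \qquad R=\nu Q^{*},
\label{W-real}
\end{equation}
and (\ref{rh}) is solvable for $\theta$ if and only if it is solvable for its conjugate.

\subsection{Absence of singularities.}

We show that $\bT^{-1}W$, and hence $\bT W$, exists for \emph{every} real $\theta$. A factor $\Delta_{\varepsilon}^{1/2}$ can be absorbed in $Y$, so that one has to factorize
$F=\gamma\Delta_{\varepsilon}^{-1/2}S\Delta_{\varepsilon}^{1/2}$. It follows from (\ref{S-real}) that
\begin{equation}
  F\,(J\Delta_{\varepsilon})^{-1}F^{*}=(J\Delta_{\varepsilon})^{-1}.
\end{equation}
Suppose that there is no factorization. Take the row $w=(w_{1},w_{2})$ from (F1) and put $y=wF=(y_{1},y_{2})$. Near $\Gamma$,
\begin{equation}
  (1-\varepsilon\lambda)\,w_{1}w_{1}^{*}+\nu\,w_{2}w_{2}^{*}
  =(1-\varepsilon\lambda)\,y_{1}y_{1}^{*}+\nu\,y_{2}y_{2}^{*}.
\end{equation}
The two sides define an entire function of $\lambda$. It is $O(1/\lambda)$ at infinity because $w=O(z)$, and so both sides vanish identically. If $\nu=1$, the right-hand side is a positive definite form in $y$ for small real $\lambda$, which gives $y=0$. If $\nu=-1$, the left-hand side is a negative definite form in $w$ at the inner points of $I$, where $1-\varepsilon\lambda<0$. In both cases $w\equiv0$, a contradiction.

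The same argument with $F=\gamma S$, and $1$ in place of $1-\varepsilon\lambda$, shows that for $\nu=1$ the matrix $W$ itself exists for all real $\theta$.

By (F2), $q=\bT Q$ and $r=\bT^{-1}R$ are holomorphic near every real $\theta$ and coincide there with the limits (\ref{T-lim}).

\subsection{The matrix $G$.}

Apply $\bT^{-1}$ to (\ref{lin-W}) and set $\xi=z=\varepsilon$:
\begin{equation}
  (\bT W)(\varepsilon)\blk{1}{0}{0}{0}=
  \left(\begin{array}{c}1\\-\varepsilon r\end{array}\right)
  (1,-\varepsilon q)\,(\bT^{-1}W)(\varepsilon).
\end{equation}
Denoting $(\bT W)_{11}(\varepsilon)$ by $g$ one can rewrite this as
\begin{equation}
  (\bT W)_{21}(\varepsilon)=-\varepsilon rg, \qquad
  (1,-\varepsilon q)\,(\bT^{-1}W)(\varepsilon)=(g,0).
\label{g}
\end{equation}
The first block column of $(\bT W)(\varepsilon)$ has rank $m_{1}$, so $g$ is invertible. Put $G=g^{-1}$.

The upper left block of (\ref{lin-W}), shifted by $\bT$ and taken at $z=\varepsilon$, reads $\hat{g}=(1+\varepsilon\xi\hat{q}r)g$, which is (\ref{bt-G}). For real $\theta$, (\ref{W-real}) gives $r^{\dagger}=\nu q$ and
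$[(\bT W)(\varepsilon)]^{\dagger}J\,(\bT^{-1}W)(\varepsilon)=J$. By (\ref{g}), the upper left block of the last equality is $g^{\dagger}g=1$. Thus $G$ is unitary. For any other solution $G'$ of (\ref{bt-G}) the matrix $G'G^{-1}$ is invariant under $\bE_{\xi}$, \textit{i.e.} it is constant.

Now (\ref{claim-hie}) and (\ref{claim-inv}) show that $U=Gq$, $V=rG^{-1}$ is a physical solution of $\mathcal{H}_{\varepsilon}$, holomorphic near every real $\theta$.

\subsection{End of the proof.}

Consider $X=K\,\bT^{-1}W$. For every real $\theta$ it is holomorphic and invertible on $\Omega_{-}$. By (\ref{g}), $W(0)=1$, (\ref{gauge}) and (\ref{lin-W}),
\begin{equation}
\fl\qquad
  (1,0)\,X(\varepsilon)=(1,0), \qquad (0,1)\,X(0)=(0,1), \qquad
  \hat{X}\Delta_{\xi}=M^{\varepsilon}_{\xi}X .
\label{lin-X}
\end{equation}
At $z=\xi$ the second block column of $\hat{X}\Delta_{\xi}$ vanishes and $(\xi V,1)M^{\varepsilon}_{\xi}=0$. Therefore
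\begin{equation}
\fl\qquad
  X_{12}(\xi)=(\xi-\varepsilon)(\bE_{\xi}U)\,X_{22}(\xi), \qquad
  X_{21}(\xi)=-\xi\,(\bE_{\xi}^{-1}V)\,X_{11}(\xi).
\label{weyl}
\end{equation}
Since $X_{11}(0)=G$ and $X_{22}(0)=1$, the matrix $X$ has the form (\ref{X0}) with $D=\dg(X_{11},X_{22})$, and $U$ is admissible at every real point.

In the same way (\ref{lin-W}) leads to (\ref{weyl}) with $W$, $Q$, $R$, $0$ in place of $X$, $U$, $V$, $\varepsilon$. So $Q$ is admissible at every real point where $W$ exists. There are such points: by (F2) and the Runge theorem, $W$ exists for some polynomial $\theta$, and a proper analytic subset of $\mathbb{C}^{k}$ cannot contain $\mathbb{R}^{k}$. By (F3), $Q$ and $R$ are meromorphic.

It remains to compare these solutions with the one that we started from. After a real translation of times we may take $\mathrm{t}^{0}=0$.

Let $\delta=0$. At $\theta=0$ we have $W=X_{0}$. Hence the constructed $(Q,R)$ has the same series (\ref{ab}) as the given one, and they coincide. This proves (A).

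Let $\delta=\varepsilon$. At $\theta=0$ we have $\bT^{-1}W=X_{0}(0)^{-1}X_{0}$, so that $X=CX_{0}$ with $C$ independent of $z$. Comparing the normalizations in (\ref{X0-norm}) and (\ref{lin-X}) one sees that the block rows of $C$ are $(1,0)$ and $(0,1)$. Thus $X=X_{0}$, and the constructed $(U,V)$ is the given one.

Finally, suppose that $Q_{1}$ and $Q_{2}$ lead to the same $U$. By the last equation of (\ref{bt}), $G_{1}=G_{2}C$ with a constant unitary $C$. Then $q_{2}=Cq_{1}$ at real times and, by meromorphic continuation, at complex ones. By (F2), $Q_{1,2}(\theta)=\lim q_{1,2}(\theta-i\ell_{j}/2)$ at generic points, whence $Q_{2}=CQ_{1}$. This completes the proof of (B).

\section{Bilinear form and examples. \label{sec-tau}}

In this section and the next one $m_{1}=m_{2}=1$.

\subsection{Tau-functions.}

The functions $Q=\sigma/\tau$, $R=\rho/\tau$ solve $\mathcal{H}_{0}$ provided that (\textit{cf.} \cite{V02})
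\begin{equation}
  \begin{array}{l}
  \hat\tau\bar\tau=\tau\hat{\bar\tau}+\xi\eta\,\rho\hat{\bar\sigma},
  \\[1mm]
  (\xi-\eta)\,\tau\hat{\bar\sigma}=\xi\,\hat\sigma\bar\tau-\eta\,\bar\sigma\hat\tau,
  \\[1mm]
  (\xi-\eta)\,\rho\hat{\bar\tau}=\xi\,\bar\rho\hat\tau-\eta\,\hat\rho\bar\tau.
  \end{array}
\label{fay}
\end{equation}
The first of these equations, with $\eta=\varepsilon$ and shifted by $\bT^{-1}$, is (\ref{bt-G}) for $G=\bT\tau/\bT^{-1}\tau$. So the transformation requires no integration:
\begin{equation}
  U=\frac{\bT\sigma}{\bT^{-1}\tau}, \qquad V=\frac{\bT^{-1}\rho}{\bT\tau}.
\label{tau-UV}
\end{equation}
This is the interpolation asked for in \cite{V11}. At $\varepsilon=0$ it is the AKNS formula, for $\varepsilon\ne0$ it gives the DNLS solution through (\ref{galilei}), and the \emph{same} conditions $\tau^{*}=\tau$, $\rho=\nu\sigma^{*}$ ensure the involution for all $\varepsilon$.

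To compare with the lattice of \cite{V11}, put
$\tau_{n}=\bE_{\varepsilon}^{-n}\tau$,
$\sigma_{n}=\varepsilon\bE_{\varepsilon}^{1-n}\sigma$ and
$\rho_{n}=\varepsilon\bE_{\varepsilon}^{-1-n}\rho$.
Then (\ref{fay}) with $\xi=\eta=\varepsilon$ becomes the Ablowitz-Ladik relation $\tau_{n}^{2}=\tau_{n-1}\tau_{n+1}+\rho_{n}\sigma_{n}$. The AKNS ratios of \cite{V11}, $\sigma_{n+1}/\tau_{n}$ and $\rho_{n-1}/\tau_{n}$, are equal to $\varepsilon Q$ and $\varepsilon R$ at $n=0$. The DNLS ratios, $\sigma_{n}/\tau_{n}$ and $\rho_{n-1}/\tau_{n-1}$, are equal to $\varepsilon U$ and $\varepsilon V$ at $n=1/2$. The two physical solutions are thus half a site apart.

\subsection{Solitons.}

For non-real $\mu$, equations (\ref{fay}) are satisfied by
$\sigma=Ce^{-i\theta(\mu)}$, $\rho=\nu\sigma^{*}$ and $\tau=1+\sigma\rho/(2\,\mathrm{Im}\,\mu)^{2}$.
Condition (\ref{crit}) holds for any $\varepsilon$ at the points where $|\sigma|$ is small, and (\ref{tau-UV}) gives
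\begin{equation}
  U=\frac{s}{1+\nu(1-\varepsilon\mu)\,|s|^{2}/(2\,\mathrm{Im}\,\mu)^{2}},
  \qquad s=(1-\varepsilon\mu)^{-1/2}\sigma.
\end{equation}
The denominator has no zeros for either sign of $\nu$, although $Q$ is singular for $\nu=-1$. Similarly, for $\nu=-1$ the triple $\tau=t_{1}$, $\sigma=1$, $\rho=-1$ gives
\begin{equation}
  Q=\frac{1}{t_{1}} \quad\longmapsto\quad U=\frac{1}{t_{1}-i\varepsilon/2}.
\end{equation}
The pole of the defocusing NLS equation turns into the algebraic soliton of the DNLS equation.

\subsection{Negative flows.}

Section \ref{sec-sol} allows any real $\theta$ holomorphic on $\Omega_{+}$, so that the negative flows (\textit{cf.} \cite{V12,V13,MY26}) are transformed as well. As an example, add to $\theta$ the term $y\lambda/(1-\varepsilon\lambda)$ with a real variable $y$ and put $\Phi=\bE_{\varepsilon}U$. By (\ref{weyl}), $\Phi=X_{12}'(\varepsilon)/X_{22}(\varepsilon)$. This is regular at real times because $X(\varepsilon)$ is triangular and invertible. Differentiating $\gA^{U}(\xi,\varepsilon)=0$ with respect to $\xi$ at $\xi=\varepsilon$ and applying $\bE_{\varepsilon}^{-1}$, and then setting $\xi=\varepsilon$ in (\ref{hie-diff}), one obtains
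\begin{equation}
  \begin{array}{rcl}
  i\varepsilon\,\partial_{y}U+U-\Phi+\nu\varepsilon^{2}|\Phi|^{2}U & = & 0
  \\[1mm]
  -i\varepsilon\,\partial_{1}\Phi+\Phi-U+\nu\varepsilon^{2}|U|^{2}\Phi & = & 0.
  \end{array}
\end{equation}
After removing the factor $e^{i(y-t_{1})/\varepsilon}$ from $U$ and $\Phi$, this is the massive Thirring model in the light-cone coordinates. Thus every admissible physical solution of the NLS hierarchy also yields an everywhere regular physical solution of that model.

\section{Transformations of finite order. \label{sec-nogo}}

One may ask whether the half shift can be avoided. Consider first the one-point BTs of \cite{V11}. In the first order in $\xi$ they read
\begin{equation}
  QR=iv\,\partial_{1}u, \qquad i\partial_{1}\ln(R/v)=uv
\end{equation}
and $QR=-iu\,\partial_{1}v$, $i\partial_{1}\ln(Q/u)=-uv$. If both pairs are physical, then $uv$ is real and, in either case, $|Q/u|$ does not depend on $t_{1}$. The remaining equation shows that $i\partial_{1}u/u=\pm|Q/u|^{2}$ does not depend on $t_{1}$ either. So these BTs link two physical solutions only when $u$ is a plane wave.

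The obstruction is a general one. Consider, for real times, the equations
\begin{eqnarray}
\fl\qquad
  i\partial_{2}Q+\partial_{1}^{2}Q+2\nu|Q|^{2}Q=0,
\label{nls}
  \\
\fl\qquad
  i\partial_{2}u+\partial_{1}^{2}u+2c_{0}|u|^{2}u+2ic_{1}|u|^{2}\partial_{1}u
  +2ic_{2}u^{2}\partial_{1}u^{\dagger}+c_{3}|u|^{4}u=0
\label{kundu}
\end{eqnarray}
with real $c_{j}$ and $c_{1}\ne c_{2}$. This family includes the DNLS and mixed equations in all their gauge forms \cite{K84}, so that factors $\exp(i\kappa\int|u|^{2}dt_{1})$ with real $\kappa$ are taken into account. Let $\gB$ be a smooth complex-valued function of $Q$, $u$ and finitely many of their $t_{1}$-derivatives, defined near zero. Suppose that it is phase-covariant, $\gB[e^{i\varphi}Q,e^{i\varphi}u]=e^{i\varphi}\gB[Q,u]$, and nondegenerate, which means that its linear part is
\begin{equation}
  P_{1}(-i\partial_{1})Q-P_{2}(-i\partial_{1})u
\end{equation}
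with non-zero polynomials $P_{1}$ and $P_{2}$. We claim that \emph{the relation $\gB=0$ is never preserved by the flows (\ref{nls}), (\ref{kundu})}. In particular, no differential substitution of this kind maps one of these equations to the other.

To prove this, take a real $k$ with $P_{1}(k)P_{2}(k)\ne0$ and the plane-wave solutions $Q=Ae^{i(kt_{1}-\omega t_{2})}$, $u=Be^{i(kt_{1}-\omega't_{2})}$, where
\begin{equation}
\fl\qquad
  \omega=k^{2}-2\nu|A|^{2}, \qquad
  \omega'=k^{2}-2\left[c_{0}-(c_{1}-c_{2})k\right]|B|^{2}-c_{3}|B|^{4}.
\end{equation}
By covariance, at $t_{2}=0$ the relation $\gB=0$ is a single complex equation for $A$ and $B$. By the implicit function theorem it has, for small $B$, a unique small solution
$A(B)=BP_{2}(k)/P_{1}(k)+o(B)$, and uniqueness gives $A(e^{i\varphi}B)=e^{i\varphi}A(B)$. Hence the relation survives for $t_{2}\ne0$ only if $\omega=\omega'$. Dividing this equality by $|B|^{2}$ and sending $B$ to zero one arrives at
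\begin{equation}
  \nu\,|P_{2}(k)|^{2}=\left[c_{0}-(c_{1}-c_{2})k\right]|P_{1}(k)|^{2}
\label{parity}
\end{equation}
for all but finitely many real $k$. The left-hand side is a polynomial of even degree and the right-hand side is one of odd degree, which is impossible.

For the physical form of (\ref{mixed}) with $(\alpha,\beta)=(1,-\varepsilon)$, condition (\ref{parity}) demands $|A/B|^{2}\to1+\varepsilon k$. This is just what the half shift provides, since on linear waves $\bT$ is the multiplication by $(1+\varepsilon k)^{-1/2}$. The same condition shows that small plane waves can be matched only on a half-line of wave numbers, which is the origin of the cut in section \ref{sec-sol}.

\section{Conclusion.}

We close with two questions that remain open. The first one concerns the class of solutions. The series (\ref{series}) is defined for any smooth solution, but the exact correspondence has been proved only for the admissible ones, which are analytic and whose spectral data are regular along a half-line. By section \ref{sec-nogo}, some restriction to a half-line is to be expected. The analyticity at $\lambda=\infty$, on the contrary, comes from our method. It would be natural to remove it and to treat, for example, decaying solutions whose reflection coefficient is supported on the whole allowed half-line.

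The second one concerns lattices. The identities of section \ref{sec-bt} hold for finite $\xi$ and $\eta$, \textit{i.e.} for the fully discrete equations, and the involution-preserving steps are $\bE_{\xi}\bE_{\xi^{\dagger}}^{-1}$. It is interesting to write down the resulting transformations between the reduced NLS and DNLS lattices in a closed form.

\appendix

\section{Identities for the functional representation. \label{app-zc}}

To prove (\ref{zc}), put $\xi_{\delta}=\xi-\delta$, $\eta_{\delta}=\eta-\delta$ and
\begin{eqnarray}
  \kappa_{1}=\xi\xi_{\delta}(1-\eta\lambda), \qquad
  \kappa_{2}=\eta\eta_{\delta}(1-\xi\lambda),
  \\
  A=\kappa_{1}\hat{U}-\kappa_{2}\bar{U}, \qquad
  B=\kappa_{1}\bar{V}-\kappa_{2}\hat{V}.
\end{eqnarray}
Multiplying matrices (\ref{M-def}) one gets
\begin{equation}
  \gZ^{\delta}_{11}=0, \qquad
  \gZ^{\delta}_{12}=-(1-\delta\lambda)\,\gA^{U}, \qquad
  \gZ^{\delta}_{21}=\gA^{V}
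\label{Z-off}
\end{equation}
and
\begin{equation}
\fl
  \gZ^{\delta}_{22}=B\hat{\bar{U}}-VA
  +\xi\eta(1-\delta\lambda)(\bar{V}\bar{U}-\hat{V}\hat{U})
  +\xi\eta\xi_{\delta}\eta_{\delta}
   (\bar{V}\hat{\bar{U}}V\bar{U}-\hat{V}\hat{\bar{U}}V\hat{U}).
\end{equation}
In the combination $B\,\gA^{U}-\gA^{V}A$ the terms of the form $\bar{V}\cdots\hat{U}$ and $\hat{V}\cdots\bar{U}$ cancel. The other ones are collected by means of
\begin{equation}
\fl\qquad
  \eta\kappa_{1}-\xi\kappa_{2}=\xi\eta(\xi-\eta)(1-\delta\lambda), \qquad
  \eta_{\delta}\kappa_{1}-\xi_{\delta}\kappa_{2}=\xi_{\delta}\eta_{\delta}(\xi-\eta),
\end{equation}
with the result
\begin{equation}
  (\xi-\eta)\,\gZ^{\delta}_{22}=B\,\gA^{U}-\gA^{V}A.
\end{equation}
Together with (\ref{Z-off}) this gives (\ref{zc}). For $\xi=\eta$ both sides of (\ref{zc}) are trivial.

To verify (\ref{galilei}), put $d_{\xi}=1-\xi/\varepsilon$, $\xi'=\xi/d_{\xi}$, and similarly for $\eta$. Since
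$1-\xi(\varepsilon^{-1}+\lambda)=d_{\xi}(1-\xi'\lambda)$, the shift $\bE_{\xi}$ acts on $\mathrm{t}'$ as the Miwa shift with the parameter $\xi'$ and multiplies $e^{i\theta(1/\varepsilon)}$ by $d_{\xi}$. Using
\begin{equation}
  \frac{\xi-\eta}{d_{\xi}d_{\eta}}=\xi'-\eta', \qquad
  \frac{\xi-\varepsilon}{d_{\xi}}=\frac{\eta-\varepsilon}{d_{\eta}}=-\varepsilon
\end{equation}
one finds that expressions (\ref{hie-def}) written for $(u,v)$ with $(\alpha,\beta)=(0,1)$ are
\begin{equation}
  \begin{array}{rcl}
  \gA^{u}(\xi',\eta') & = & |\varepsilon|^{1/2}e^{i\theta(1/\varepsilon)}\,\gA^{U}(\xi,\eta)
  \\[1mm]
  \gA^{v}(\xi',\eta') & = &
  -\varepsilon|\varepsilon|^{-1/2}(d_{\xi}d_{\eta})^{-1}
  e^{-i\theta(1/\varepsilon)}\,\gA^{V}(\xi,\eta).
  \end{array}
\end{equation}

\section{The series $a$, $b$ and the matrix $X_{0}$. \label{app-data}}

Let us show that $a$ and $b$ determine the Taylor series of a solution at $\mathrm{t}^{0}$. For $k\ge2$, the coefficients of $\xi^{k}$ in (\ref{hie-diff}) express $\partial_{k}U$ and $\partial_{k}V$ through derivatives with respect to $t_{1},...,t_{k-1}$. By induction, all derivatives are polynomials in $U$, $V$ and their $t_{1}$-derivatives. Further, if $\hat{U}=\sum U_{k}\xi^{k}$, the first equation of (\ref{hie-diff}) says that $U_{k}-i\partial_{1}U_{k-1}$ is a polynomial in $V,U_{0},...,U_{k-1}$. Hence $U_{k}$ is $(i\partial_{1})^{k}U$ plus terms containing only derivatives of lower order. The second equation, shifted by $\bE_{\xi}^{-1}$, shows in the same way that the $k$th coefficient of $\bE_{\xi}^{-1}V$ is $(-i\partial_{1})^{k}V$ plus terms of lower order. So the $t_{1}$-derivatives at $\mathrm{t}^{0}$ are recovered from $a$ and $b$ one after another.

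Now we derive (\ref{X0-norm}). Since $b=\nu a^{*}$, multiplication gives
\begin{equation}
\fl\qquad
  N^{*}J\Delta_{\delta}N=J\Delta_{\delta}\,
  \dg\left(1+z(z-\delta)ab,\;1+z(z-\delta)ba\right).
\label{NN}
\end{equation}
Therefore $X_{0}^{*}J\Delta_{\delta}X_{0}$ is block-diagonal near $z=0$ and, by analytic continuation, near $I$. Write it as $J\Delta_{\delta}\dg(h_{1},h_{2})$. In terms of the blocks $x_{jk}$ of $X_{0}$,
\begin{equation}
\fl\qquad
  h_{1}=x_{11}^{*}x_{11}+\nu\,\frac{z-\delta}{z}\,x_{21}^{*}x_{21}, \qquad
  h_{2}=x_{22}^{*}x_{22}+\nu\,\frac{z}{z-\delta}\,x_{12}^{*}x_{12}.
\label{h12}
\end{equation}
These matrices are holomorphic near $I$ because $x_{21}(0)=0$ and $x_{12}(\delta)=0$. On $I$ they are Hermitian and $\det h_{1}\det h_{2}=|\det X_{0}|^{2}\ne0$. By (\ref{NN}), $\dg(h_{1},h_{2})=D^{\dagger}D$ at $z=0$. Thus $h_{1}$ and $h_{2}$ are positive definite on the whole of $I$, and their principal square roots are holomorphic near $I$ and invariant under $*$. Replacing $X_{0}$ with $X_{0}\dg(h_{1},h_{2})^{-1/2}$ one obtains the first equality of (\ref{X0-norm}). After that, (\ref{h12}) with $h_{1}=h_{2}=1$ shows that $x_{11}(\delta)$ and $x_{22}(0)$ are unitary. Multiplication from the right by $\dg(x_{11}(\delta),x_{22}(0))^{-1}$ gives the other two equalities. Both steps preserve the form (\ref{X0}) and the condition $x_{12}(\delta)=0$.

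\section*{References.}

\end{document}
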